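\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\TT{\mathbb{T}_n}
\def\bZ{\mathbf{Z}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\fH{\mathfrak{H}}
\def\fK{\mathfrak{K}}
\def\one{\mathbf{1}}
\def\al{\alpha}
\def\ep{\epsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\la{\langle}
\def\ra{\rangle}
\def\Odd{\mathrm{Odd}}

\begin{document}
\title{Exact rates and error distributions of Taylor schemes for fractional diffusions with Hurst parameters above $1/4$}
\author{Claude}
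\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact $L_p$-rate and the asymptotic error distribution of consistent Taylor-type schemes of any order for multidimensional equations driven by independent fractional Brownian motions, with arbitrary Hurst parameters in $(1/4,1)$ and smooth bounded vector fields. The error is measured in the uniform norm, without localization. For the incomplete Taylor schemes of Hu, Liu and Nualart we obtain an explicit rate. When the Hurst parameters exceed $1/2$ it is sharp, and it can be faster than theirs by a factor $n^{-1/2}$. We also find the best deterministic correction of a scheme. As a special case, the modified Euler scheme converges at the exact rate $n^{1/2-2H}$, with a mixed Gaussian limit, in the previously open range $1/4<H\le 1/3$.
\end{abstract}

\section{Introduction}
Let $y$ solve the equation
\begin{equation}\label{sde}
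dy_t=\sum_{j=0}^m V_j(y_t)\,dB^j_t,\qquad t\in[0,1],\quad y_0\in\RR^d .
\end{equation}
Here $B^0_t=t$, $H_0=1$, and $B^1,\dots,B^m$ are independent fractional Brownian motions (fBms) with Hurst parameters $H_j\in(1/4,1)$. The equation is read in the sense of geometric rough paths. For $m\ge2$ and a common Hurst parameter, this is the whole range in which the canonical lift exists \cite{CQ}. Unless stated otherwise, vector fields belong to $C_b^\infty$: they are bounded together with all their derivatives.

Let $\Gamma$ be the set of nonempty words $\al=(\al_1,\dots,\al_r)$ in the letters $0,\dots,m$. Put $|\al|=r$, $H_\al=\sum_iH_{\al_i}$, $\mathcal V_j=V_j\cdot\nabla$ and
\[
V_\al=\mathcal V_{\al_1}\cdots\mathcal V_{\al_r}\mathrm{id},\qquad
B^\al_{s,t}=\int_{s<u_1<\dots<u_r<t}dB^{\al_1}_{u_1}\cdots dB^{\al_r}_{u_r}.
\]
With $h=1/n$ and $t_k=kh$, we study the schemes $y^n_0=y_0$, $y^n_t=\psi_{t_k,t}(y^n_{t_k})$ for $t\in[t_k,t_{k+1}]$, where
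\begin{equation}\label{scheme}
\psi_{s,t}(z)=z+\sum_{\al\in\Gamma}U_\al(z)B^\al_{s,t}+\sum_{b>0}D_b(z)(t-s)^b .
\end{equation}
Finitely many of the vector fields $U_\al,D_b$ are nonzero, and $U_j=V_j$ for each letter $j$. The \emph{incomplete Taylor scheme} has $D_b=0$, $U_\al=V_\al$ on a finite set $\wt\Gamma$, and $U_\al=0$ elsewhere. The \emph{modified Taylor scheme} adds to it the terms $V_\al\,\EE B^\al_{s,t}$ for $\al$ in a second finite set $\Gamma'$. Products of increments are sums of multiple integrals, so \eqref{scheme} also contains the simplified schemes of \cite{DNT}.

Incomplete and modified Taylor schemes were introduced by Hu, Liu and Nualart \cite{HLN}. They assume that all $H_j>1/2$ and that $\wt\Gamma$ has a hierarchical structure. Their main $L_p$-estimate \cite[Theorem 6.3]{HLN} is
\begin{equation}\label{old}
\sup_t\big\|\one_{\{\|B\|_\beta<M\}}(y_t-y^n_t)\big\|_p\le C_M\max_{\al\notin\wt\Gamma}n^{\vartheta_0(\al)-H_\al},
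\end{equation}
where $\|\cdot\|_\beta$ is a H\"older norm. The exponent $\vartheta_0(\al)$ is $1$ if $\al$ has an even number of nonzero letters. Otherwise it is $\bar H_\al:=\max\{H_{\al_i}:\al_i\ne0\}$.

Exact rates and limit laws are known in several special cases. For scalar equations, schemes of any order were treated by Gradinaru and Nourdin \cite{GN} and by Ueda \cite{U}, including values $H\le1/4$ that we do not consider. In several dimensions the known results concern schemes of order one or two. The modified Euler scheme was analyzed in \cite{HLN2} for $H>1/2$ and by Liu and Tindel \cite{LT} for $1/3<H<1/2$. Aida and Naganuma \cite{AN} obtained $L_p$-rates and error distributions for Euler, Milstein and Crank--Nicolson type schemes when $1/3<H\le1/2$. Additive noise is treated in \cite{Liu}, and H\"older drifts with $H>1/2$ in \cite{SLWW}. For $1/4<H\le1/3$, Huang \cite{Hua} proved the almost sure rate $n^{1/2-2H+\varepsilon}$ for a modified Milstein scheme. In that range, the convergence and the error distribution of the multidimensional modified Euler and Crank--Nicolson schemes are listed as unknown in \cite{U}. This leaves the following question.

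\medskip\noindent{\bf Question 1.} Given the equation \eqref{sde} and a scheme \eqref{scheme}, what is the exact size of the error, and what is its limit law?
\medskip

Theorem \ref{main} answers it. Suppose that the mean of the one-step error is $o(h)$ and that this error is not of infinite order. We construct a sequence $\ep_n$, equal to $n^{-\rho}$ or $n^{-\rho}\sqrt{\log(n+1)}$ with $\rho>0$, such that $\ep_n^{-1}(y-y^n)$ converges stably to a continuous process $Y$ and
\begin{equation}\label{new}
\lim_{n\to\infty}\ep_n^{-1}\Big\|\sup_{t\le1}|y_t-y^n_t|\Big\|_p=\Big\|\sup_{t\le 1}|Y_t|\Big\|_p<\infty\qquad\text{for all }p\ge1 .
\end{equation}
The limit is positive for all $y_0$ in a nonempty open set. The sequence $\ep_n$ is computed from finitely many Gaussian moments and derivatives of the vector fields. This allows us to return to the design problem raised in \cite{HLN}.

\medskip\noindent{\bf Question 2.} Which multiple integrals are needed for a prescribed rate, and which deterministic terms are best?
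\medskip

Let $\Odd(\al)$ be the set of letters $j\ge1$ that occur in $\al$ an odd number of times. Theorem \ref{explicit} removes the indicator and the hierarchical assumption from \eqref{old}, moves the supremum inside the norm, and covers all $H_j>1/4$. Up to a logarithm in critical cases, it replaces $\vartheta_0$ by
\begin{equation}\label{theta}
\vartheta(\al)=\max\Big\{\frac12,\ 1-\sum_{j\in\Odd(\al)}\min(H_j,1-H_j)\Big\}.
\end{equation}
If all $H_j>1/2$, then $\vartheta\le\vartheta_0$, the new rate is sharp, and the bound needs no more smoothness than \eqref{old}. Theorem \ref{best} gives the best deterministic terms. When some $H_j\le1/2$, they are in general not the expectations of the omitted terms.

The proof pulls the scheme back by the exact flow, as in the Alekseev--Gr\"obner formula. The resulting sequence solves a discrete nonlinear Young equation, of the kind studied in \cite{CG}, whose driver is small and involves only the exact flow. No estimate of the Jacobian of the scheme is needed. Moments of the flow come from \cite{CLL}, which was used for numerical purposes in \cite{BFRS,AN}. The driver is a weighted sum of multiple integrals, and we treat it by discrete sewing, following \cite{LT2}. We first subtract a trace term. Special cases of such terms appear in \cite{GN,LT2,Liu}.

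Section \ref{s2} contains limit theorems and a lower bound for sums of multiple integrals, and Section \ref{s3} adds weights. Section \ref{s4} linearizes the error. Sections \ref{s5} and \ref{s6} answer the two questions. Estimates of the flow are in the appendix.

We write $\TT=\{t_0,\dots,t_n\}$, $\eta(t)=\lfloor nt\rfloor/n$, $H_*=\min_jH_j$ and $\cR=\{j:H_j\le1/2\}$. We fix $\beta\in(1/4,H_*)$, with $1/\beta$ not an integer and with $\beta>1/2$ if $\cR=\emptyset$. We also fix $\kappa\in(0,1/4)$ such that $1/2+\kappa\le2\beta$ and $1/2+\kappa\le H_j$ for $j\notin\cR$. Constants $C$ may depend on $p$ and on the fixed data, but not on $n$, on times or on initial points. The maximum of a family of sequences of the form $n^\gamma$ or $n^\gamma\sqrt{\log(n+1)}$ means the one that is largest for large $n$.

\section{Sums of multiple integrals}\label{s2}

\subsection{Local functionals}
Extend the fBms to $\RR$. For $j\ge1$, the Wiener integrands of $B^j$ form the Hilbert space $\fH_j$ of real tempered distributions $f$ with
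\[
\|f\|^2=C_j\int_\RR|\hat f(\xi)|^2|\xi|^{1-2H_j}d\xi<\infty .
\]
Let $\fK_j\subset\fH_j$ be the closure of the step functions supported in $[0,1]$. Let $\tau_k$ be the translation by $k$, and put $\one=\one_{[0,1]}$ and $c_j=H_j(2H_j-1)$.

\begin{lemma}\label{space}
The functional $\ell(f)=\int f$ extends continuously to $\fK_j$. For $f,g\in\fK_j$ the following hold.
\begin{itemize}
\item[(i)] $\big|\la f,\tau_kg\ra-c_j|k|^{2H_j-2}\ell(f)\ell(g)\big|\le C|k|^{2H_j-3}\|f\|\|g\|$ for integers $k\ne0$.
\item[(ii)] If $H_j<1/2$, then $\sum_{k\in\mathbb Z}\la f,\tau_k\one\ra=0$.
\item[(iii)] If $f$ vanishes on $C_c^\infty(0,1)$, then $f=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $H=H_j$. Extend $\varphi\in C^1[0,1]$ to a Lipschitz function supported in $[-1,2]$. Then $\int|\hat\varphi|^2|\xi|^{2H-1}d\xi\le C\|\varphi\|_{C^1}^2$, so $|\int f\varphi|\le C\|f\|\|\varphi\|_{C^1}$ for step functions $f$ on $[0,1]$. In particular $\ell$ is continuous. For step functions and $|k|\ge2$,
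\[
\la f,\tau_kg\ra=c_j\int_0^1\!\!\int_0^1f(u)g(v)|k+v-u|^{2H-2}du\,dv .
\]
The function $|k+v-u|^{2H-2}-|k|^{2H-2}$ and its derivatives of order at most two are $O(|k|^{2H-3})$. Applying the preceding bound in each variable gives (i), which is trivial for $|k|=1$.

By (i), the sum in (ii) is continuous in $f$. For $f=\one_{[0,u]}$ it equals $\lim_{L\to\infty}\frac12((L+u)^{2H}-(L-u)^{2H})=0$. In (iii), $f$ is supported in $\{0,1\}$, so $\hat f(\xi)=P(\xi)+Q(\xi)e^{-i\xi}$ with polynomials $P,Q$. Since $1-2H>-1$, the norm of $f$ is finite only if $P=Q=0$.
\end{proof}

For a multi-degree $q\in\{0,1,\dots\}^m$ put $|q|=\sum_j q_j$ and $\fK^q=\bigotimes_j\fK_j^{\otimes q_j}$. The unit multi-degrees are denoted by $e_j$. Let $\cL$ be the algebra of finite sums
\[
F=\sum_qI(f_q),\qquad f_q\in\fK^q,
\]
where $I$ is the multiple Wiener integral and $f_q$ is symmetric within each of the $m$ groups of factors. Different multi-degrees are orthogonal, and $\EE I(f_q)^2=\|f_q\|^2\prod_j q_j!$. We shall use freely that all $L_p$-norms are equivalent on a finite sum of chaoses.

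Set $F_k=\sum_qI(\tau_kf_q)$. Let $F^n_k$ be $F_k$ evaluated on the process $(n^{H_j}B^j_{u/n})_{j,u}$, which has the law of $B$. We have $B^\al_{0,1}\in\cL$ and $B^\al_{t_k,t_{k+1}}=h^{H_\al}(B^\al_{0,1})^n_k$.

\begin{Def}
A \emph{scale} of index $\gamma\in[1/2,1]$ is the sequence $\nu(n)=n^\gamma$. The sequence $\sqrt{n\log(n+1)}$ is also a scale, of index $1/2$. Put
\[
\lambda_q(F)=\ell^{\otimes|q|}(f_q),\qquad \gamma_q=1-\sum_jq_j(1-H_j).
\]
Let $\nu_q(n)=\sqrt{n\log(n+1)}$ if $\gamma_q=1/2$ and $|q|\ge2$, and $\nu_q(n)=n^{\max(\gamma_q,1/2)}$ otherwise. Let $\nu_F$ be the maximum of $\sqrt n$ and of the $\nu_q$ with $\lambda_q(F)\neq0$. We call $F$ \emph{telescoping} if it is a linear combination, possibly zero, of the variables $B^j_1$ with $H_j<1/2$.
\end{Def}

Note that $\lambda_0(F)=\EE F$, and that $\nu_q=\sqrt n$ whenever $q_j\ge1$ for some $j\in\cR$. A scale of index $\gamma$ satisfies $\nu(L)/\nu(n)\le(L/n)^\gamma$ for $L\le n$.

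\begin{lemma}\label{words}
Let the letter $j\ge1$ occur $r_j$ times in $\al$. The kernel $f_q$ of $B^\al_{0,1}$ vanishes unless every $r_j-q_j$ is even and nonnegative. If $H_*>1/2$, then $\lambda_q(B^\al_{0,1})>0$ for all such $q$. For any Hurst parameters, $B^\al_{0,1}-\EE B^\al_{0,1}$ is not telescoping if $|\al|\ge2$ and $r\ne0$.
\end{lemma}
\begin{proof}
The variable $B^\al_{0,1}$ is the $L_2$-limit of the multiple integrals of piecewise linear interpolations. These are polynomials, homogeneous of degree $r_j$ in $B^j$, and the first claim follows.

By the Cameron--Martin formula, $\sum_q\lambda_q(F)x^q$ is the mean of $F$ after each $B^j_u$ is replaced by $B^j_u+x_ju$. Expand the approximations multilinearly and pass to the limit. This gives $\lambda_q(B^\al_{0,1})=\sum\EE B^{\al'}_{0,1}$, where $\al'$ runs over the words obtained by replacing $q_j$ of the letters $j$ by $0$, for every $j$. If $H_*>1/2$ and $\Odd(\al')=\emptyset$, Wick's formula writes $\EE B^{\al'}_{0,1}$ as a nonempty sum of integrals of products of the positive kernels $c_j|u-v|^{2H_j-2}$; see \cite{BC}. This proves the second claim.

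We always have $\lambda_r(B^\al_{0,1})=1/|\al|!$, which gives the last claim if $|r|\ge2$. If $|r|=1$, then $f_r(u)=u^i(1-u)^l/(i!\,l!)$ with $i+l\ge1$, and this is not constant.
\end{proof}

\subsection{Limit theorems}
Random elements $X^n$ converge \emph{stably} to $X$, defined on an extension of the probability space, if $(\Phi,X^n)\to(\Phi,X)$ in law for every random vector $\Phi$ measurable with respect to $(B_t)_{t\in[0,1]}$. The next result adapts the theorems of Breuer--Major \cite{BM} and Dobrushin--Major \cite{DM} to $\cL$.

\begin{prop}\label{sums}
Let $F\in\cL$, and let $\nu$ be a scale of index $\gamma$ with $\nu_F=O(\nu)$. Then
\begin{equation}\label{abs}
\sum_q\sum_{0\le k,l<n}|\la\tau_kf_q,\tau_lf_q\ra|\le C\nu(n)^2 .
\end{equation}
The finite-dimensional distributions of $Z^n_t=\nu(n)^{-1}\sum_{k<\lfloor nt\rfloor}F^n_k$ converge stably, and jointly for finitely many pairs $(F,\nu)$. The limit $Z$ is the sum of a $B$-measurable process and of a multiple of a Brownian motion independent of $B$. It satisfies $\|Z_t\|_2=t^\gamma\|Z_1\|_2$.
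\end{prop}
\begin{proof}
Put $\sigma_q=2-2\gamma_q$ and $c^q=\prod_jc_j^{q_j}$. Operator norms multiply under Hilbert tensor products. Hence Lemma \ref{space}(i) gives, for $f,g\in\fK^q$,
\begin{equation}\label{cov}
\la f,\tau_kg\ra=c^q|k|^{-\sigma_q}\ell^{\otimes|q|}(f)\,\ell^{\otimes|q|}(g)+O(|k|^{-\sigma_q-1}).
\end{equation}
If $\sigma_q\le1$, then $c^q>0$, except when $q=e_j$ and $H_j=1/2$, where $c^q=0$. Summing \eqref{cov} gives \eqref{abs}.

Call $f\in\fK^q$, $q\ne0$, \emph{short} if $\sigma_q>1$ or $\ell^{\otimes|q|}(f)=0$. When $q\neq0$ and $\sigma_q\le1$, write $f_q$ as $\lambda_q(F)\one^{\otimes|q|}$ plus a short kernel. It suffices to treat jointly three kinds of kernels:
\begin{itemize}
\item[(a)] $\one^{\otimes|q|}$ with $\sigma_q<1$, or with $\sigma_q=|q|=1$, normalized by $n^{\gamma_q}$;
\item[(b)] short kernels, normalized by $\sqrt n$;
\item[(c)] $\one^{\otimes|q|}$ with $\sigma_q=1$ and $|q|\ge2$, normalized by $\sqrt{n\log(n+1)}$.
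\end{itemize}

\emph{Step 1.} In case (a) the sums converge in $L_2$. The limit is $t$ for $q=0$ and $B^j_t$ for $q=e_j$. If $|q|\ge2$, all letters involved have $H_j>1/2$, and
\[
\EE Z^n_tZ^{n'}_t=c^q\prod_jq_j!\int_0^{\lfloor nt\rfloor/n}\!\!\int_0^{\lfloor n't\rfloor/n'}\prod_j(\Pi_{n,n'}w_j)^{q_j}.
\]
Here $w_j(u,v)=|u-v|^{2H_j-2}$, and $\Pi_{n,n'}$ averages over the cells of the product grid. Let $p_j=\sigma_q/(2-2H_j)$. As $n,n'\to\infty$ we have $\Pi_{n,n'}w_j\to w_j$ in $L_{p_j}([0,1]^2)$, and $\sum_jq_j/p_j=1$. By H\"older's inequality $\EE Z^n_tZ^{n'}_t$ converges, so $Z^n_t$ is a Cauchy sequence.

\emph{Step 2.} By \eqref{cov}, the covariance at times $s,t$ of two normalized sums of kind (b) or (c) converges to a multiple of $\min(s,t)$. We claim that their covariances with $B^j_{\eta(s)}$ tend to zero. Only short kernels $f\in\fK_j$ matter. With $\varrho(l)=\la f,\tau_l\one\ra$, we need
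\[
\sum_{0\le k<L}\ \sum_{0\le l<L'}\varrho(l-k)=o(n^{1/2+H_j}),\qquad L,L'\le n .
\]
If $H_j>1/2$, then $\varrho$ is summable and the sum is $O(n)$. If $H_j=1/2$, then $\varrho=0$. If $H_j<1/2$, Lemma \ref{space}(i),(ii) bounds the inner sum by $C(1+k)^{2H_j-1}+C(1+|L'-k|)^{2H_j-1}$. The double sum is then $O(n^{2H_j})$, and the claim follows.

\emph{Step 3.} We use the theorems of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}: a vector of multiple Wiener integrals with convergent covariances is asymptotically Gaussian if the nontrivial self-contractions of its symmetrized kernels tend to zero.

Each nonempty proper subset $S$ of the tensor factors of a kernel $g$ turns $g$ into an operator from the factors in $S$ to those in $S^c$. Let $\|g\|_*$ be the largest of these operator norms. Symmetrization does not increase $\|g\|_*$, and the contractions of a symmetric $g$ have norm at most $\|g\|_*\|g\|$. So it is enough to show that $\|\sum_{k<n}\tau_kf\|_*^2$ is $o(n)$ in case (b) and $O(n)$ in case (c).

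If $\ell^{\otimes|q|}(f)=0$, split each factor as $\RR\one\oplus\ker\ell$. Every resulting piece of $f$ has a factor $\ker\ell$. By Lemma \ref{space}(i) we may therefore assume that $f\in\bigotimes_iK_i$, with closed subspaces $K_i$ on which
\[
|\la g,\tau_kg'\ra|\le C(1+|k|)^{-s_i}\|g\|\|g'\|,\qquad s_i>0 .
\]
Here $\sum_i s_i>1$ in case (b) and $\sum_i s_i=1$ in case (c). Let $P^S_k$ be the orthogonal projection onto $\tau_k\bigotimes_{i\in S}K_i$, and let $s(S)=\sum_{i\in S}s_i$. Then $\|P_k^SP_l^S\|\le C(1+|k-l|)^{-s(S)}$. Schur's test for the operator matrix $(P_k^SP_l^S)_{k,l<n}$ gives $\sum_{k<n}\|P^S_ku\|^2\le C\|u\|^2\sum_{k=1}^nk^{-s(S)}$. For unit vectors $u,v$ it follows that
\[
\Big|\sum_{k<n}\la\tau_kf,u\otimes v\ra\Big|^2\le\|f\|^2\Big(\sum_{k<n}\|P^S_ku\|\,\|P^{S^c}_kv\|\Big)^2\le C\sum_{k=1}^nk^{-s(S)}\sum_{k=1}^nk^{-s(S^c)} .
\]
This is $o(n)$ in case (b) and $O(n)$ in case (c).

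Thus the sums (b) and (c) converge, jointly with $B$, to Brownian motions independent of $B$. With Step 1 this gives stable convergence. Second moments converge because all moments are bounded. The last assertion follows from $\nu(\lfloor nt\rfloor)/\nu(n)\to t^\gamma$.
\end{proof}

\subsection{A lower bound}
\begin{prop}\label{lower}
If $F\in\cL$ is not telescoping and $\nu=\nu_F$, then $\|Z_1\|_2>0$.
\end{prop}
\begin{proof}
By orthogonality it suffices to find one $q$ with $\liminf_n\nu_F(n)^{-1}\|\sum_{k<n}\tau_kf_q\|>0$. If $\nu_F\ne\sqrt n$, take $q$ with $\nu_q=\nu_F$ and $\lambda_q(F)\ne0$, and use \eqref{cov}.

Let $\nu_F=\sqrt n$, so that $f_0=0$. For $\varphi\in C_c^\infty(0,1)$, let $g_\varphi\in\fH_j$ represent the functional $f\mapsto f(\varphi)$. Up to a constant, the numbers $\la g_\varphi,\tau_kg_\varphi\ra$ are the Fourier coefficients of the $2\pi$-periodization of $|\xi|^{2H_j-1}|\hat\varphi(\xi)|^2$. This periodization is square integrable because $H_j>1/4$. It is bounded if $\int\varphi=0$.

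Suppose that $f_q\neq0$ for some $|q|\ge2$. By Lemma \ref{space}(iii), the projections of the $g_\varphi$ are dense in $\fK_j$. So there is $g=\bigotimes_ig_{\varphi_i}$ with $\la f_q,g\ra\ne0$. The sequence $\la g,\tau_kg\ra$ is a product of at least two square summable sequences. Hence $\|\sum_{k<n}\tau_kg\|\le C\sqrt n$.

Suppose instead that $f_q$, with $q=e_j$, is not a multiple of $\one$. By Lemma \ref{space}(iii) it is not constant on $(0,1)$. So there is $g=g_\varphi$ with $\int\varphi=0$ and $\la f_q,g\ra\ne0$, and again $\|\sum_{k<n}\tau_kg\|\le C\sqrt n$.

In both cases $\la\tau_kf_q,\tau_lg\ra=0$ for $k\ne l$, since the test functions are supported in $(0,1)$. Therefore
\[
n|\la f_q,g\ra|=\Big|\Big\la\sum_{k<n}\tau_kf_q,\sum_{l<n}\tau_lg\Big\ra\Big|\le C\sqrt n\,\Big\|\sum_{k<n}\tau_kf_q\Big\| .
\]
In the remaining case $F$ is a combination of the $B^j_1$, $j\in\cR$, in which some $j$ with $H_j=1/2$ occurs. The bound is then immediate.
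\end{proof}

\section{$L_p$-estimates and limits of weighted random sums}\label{s3}
We use the discrete sewing lemma in the following form; see \cite{LT,LT2}. Let $\Xi$ map pairs of points of a finite set $s_0<\dots<s_M$ to a normed space. If $\|\Xi_{s,t}-\Xi_{s,v}-\Xi_{v,t}\|\le L(t-s)^\mu$ for all $s<v<t$ in the set, with $\mu>1$, then
\begin{equation}\label{sew}
\Big\|\sum_i\Xi_{s_i,s_{i+1}}-\Xi_{s_0,s_M}\Big\|\le C_\mu L(s_M-s_0)^\mu .
\end{equation}

For $j\in\cR$, let $\pi_{j,k}$ be the orthogonal projection of $\one_{[-k,0]}$ onto $\fK_j$. It vanishes if $H_j=1/2$, and we then put $\pi_j=0$. If $H_j<1/2$, Lemma \ref{space}(i) shows that it has a limit $\pi_j$ and that
\begin{equation}\label{pi}
\|\pi_{j,k}-\pi_j\|\le C(1+k)^{2H_j-1}.
\end{equation}
Define $T_j:\cL\to\cL$ by $T_jF=\la\mathbf DF,\pi_j\ra$, where $\mathbf D$ is the Malliavin derivative. This operator lowers the multi-degree by $e_j$. For $H_j<1/2$ we have $\la\one_{[0,u]},\pi_j\ra=-\frac12u^{2H_j}$. So $T_j$ is the derivative with respect to the path $B^j$ in the direction $u\mapsto-\frac12u^{2H_j}$.

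Fix $F,\nu,\gamma$ as in Proposition \ref{sums}. For $s<t$ in $\TT$ and $j\in\cR$ put $Z^n_{s,t}=Z^n_t-Z^n_s$ and
\[
\bZ^{n,j}_{s,t}=\frac1{\nu(n)}\sum_{s\le t_k<t}\big(B^j_{s,t_k}F^n_k-h^{H_j}(T_jF)^n_k\big).
\]
By \eqref{abs}, $\|Z^n_{s,t}\|_p\le C(t-s)^\gamma$.

\begin{lemma}\label{second}
If $s=s_0<\dots<s_M=t$ are points of $\TT$ with mesh $\mu$, then
\begin{equation}\label{blocks}
\Big\|\sum_i\bZ^{n,j}_{s_i,s_{i+1}}\Big\|_p\le C\mu^{H_j}(t-s)^\gamma+C\one_{\{H_j<1/2\}}\frac{M\mu^{2H_j}n^{H_j}}{\nu(n)} .
\end{equation}
In particular $\|\bZ^{n,j}_{s,t}\|_p\le C(t-s)^{\gamma+H_j}$.
\end{lemma}
\begin{proof}
We may take $p=2$. Let $L=n(t-s)$, and let $i_k=ns_i$ for $ns_i\le k<ns_{i+1}$. By scaling and the product formula, $n^{H_j}\nu(n)$ times the sum has the law of
\[
\sum_q\sum_kI(\one_{[i_k,k]}\otimes\tau_kf_q)+\sum_k\big(\la\mathbf DF,\pi_{j,k-i_k}-\pi_j\ra\big)_k ,
\]
where $ns\le k<nt$. Since $\|\one_{[i_k,k]}\|\le(n\mu)^{H_j}$, \eqref{abs} bounds the norm of the first term by $C(n\mu)^{H_j}\nu(L)$. The second term vanishes if $H_j=1/2$. Otherwise \eqref{pi} bounds its norm by $CM(n\mu)^{2H_j}$. This proves \eqref{blocks}. For $M=1$, use $L^{2H_j}\le CL^{H_j}\nu(L)$.
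\end{proof}

\begin{Def}
A \emph{weight} is a $B$-measurable process $f$ on $[0,1]$, together with $B$-measurable \emph{derivatives} $f^j$, $j\in\cR$, such that for every $p$
\[
\|f_t\|_p+\|f^j_t\|_p\le C,\qquad\|f^j_t-f^j_s\|_p\le C|t-s|^\beta,\qquad
\Big\|f_t-f_s-\sum_{j\in\cR}f^j_sB^j_{s,t}\Big\|_p\le C|t-s|^{\frac12+\kappa}.
\]
\end{Def}

\begin{prop}\label{weighted}
Let $f$ be a weight. For $s<t$ in $\TT$ put
\[
S^n_{s,t}=\frac1{\nu(n)}\sum_{s\le t_k<t}\Big(f_{t_k}F^n_k-\sum_{j\in\cR}h^{H_j}f^j_{t_k}(T_jF)^n_k\Big).
\]
Then
\begin{equation}\label{west}
\|S^n_{s,t}-f_sZ^n_{s,t}\|_p\le C(t-s)^{\gamma+1/4},\qquad\|S^n_{s,t}\|_p\le C(t-s)^\gamma .
\end{equation}
The left-point Riemann sums of $f$ against $Z$ over uniform partitions of $[0,t]$ converge in every $L_p$. Denote their limit by $\int_0^tf\,dZ$. The finite-dimensional distributions of $(Z^n_t,S^n_{0,\eta(t)})$ converge stably to those of $(Z_t,\int_0^tf\,dZ)$, jointly for finitely many triples $(f,F,\nu)$.
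\end{prop}
\begin{proof}
Let $\Xi_{s,t}=f_sZ^n_{s,t}+\sum_{j\in\cR}f^j_s\bZ^{n,j}_{s,t}$. Then $S^n_{s,t}=\sum_{s\le t_k<t}\Xi_{t_k,t_{k+1}}$ and
\[
\Xi_{s,t}-\Xi_{s,v}-\Xi_{v,t}=-\Big(f_v-f_s-\sum_jf^j_sB^j_{s,v}\Big)Z^n_{v,t}-\sum_j(f^j_v-f^j_s)\bZ^{n,j}_{v,t}.
\]
By Lemma \ref{second} this has $L_p$-norm at most $C(t-s)^{\gamma+1/2+\kappa}$. Hence \eqref{sew} gives
\begin{equation}\label{sewn}
\|S^n_{s,t}-\Xi_{s,t}\|_p\le C(t-s)^{\gamma+1/2+\kappa},
\end{equation}
and \eqref{west} follows.

Fix $t>0$ and $M$, and let $s_i=\eta(it/M)$. The last term of \eqref{blocks} tends to zero as $n\to\infty$. So for $n$ large and any two points $s<s'$ of this partition, the sum $N^j_{s,s'}=\sum_{s\le s_i<s'}\bZ^{n,j}_{s_i,s_{i+1}}$ satisfies
\[
\|N^j_{s,s'}\|_p\le C(t/M)^{H_j}(s'-s)^{1/2}\le CM^{-\kappa/2}(s'-s)^{1/2+H_j-\kappa/2},
\]
with $C$ independent of $M$. Since $\beta+1/2+H_j-\kappa/2>1$, we can apply \eqref{sew} to $f^j_sN^j_{s,s'}$. This gives $\|\sum_if^j_{s_i}\bZ^{n,j}_{s_i,s_{i+1}}\|_p\le CM^{-\kappa/2}$. Summing \eqref{sewn} over the partition, we obtain
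\[
\limsup_{n\to\infty}\Big\|S^n_{0,\eta(t)}-\sum_if_{s_i}Z^n_{s_i,s_{i+1}}\Big\|_p\le CM^{-\kappa/2}.
\]
By Proposition \ref{sums}, the sums over $i$ converge stably to the Riemann sums against $Z$, jointly in $M$, $t$ and $(f,F,\nu)$. By Fatou's lemma these Riemann sums form a Cauchy sequence in $L_p$. Letting $n\to\infty$ and then $M\to\infty$ completes the proof.
\end{proof}

\section{The error function}\label{s4}
Let $\phi_{s,t}$ be the flow of \eqref{sde}. Put $\phi_t=\phi_{0,t}$, $J_t(x)=\nabla\phi_t(x)$ and $J_t=J_t(y_0)$. We write $\partial W$ for the Jacobian matrix of $W$, and $[V,W]=\partial W\,V-\partial V\,W$.

\subsection{Sums along the flow}
A \emph{random field} is a finite sum $G(z)=\sum_iW_i(z)F_i$, with vector fields $W_i$ and $F_i\in\cL$. Let $\nu_G$ be the maximum of $\nu_F$ over the coordinates $F$ of all the vectors $G(z)$. Call $G$ telescoping if all these coordinates are telescoping. If the $W_i$ are linearly independent, then $\nu_{F_i}=O(\nu_G)$. Put
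\[
\cT_jG=\sum_i[V_j,W_i]\,T_jF_i,\qquad \la G\ra_k(x)=J_{t_k}(x)^{-1}\sum_iW_i(\phi_{t_k}(x))(F_i)^n_k .
\]

Let $(G_b)$ be random fields, with $G_b=0$ for $b<a$ and for all but finitely many $b$. Define
\begin{equation}\label{A}
A_{s,t}(x)=\sum_{s\le t_k<t}\sum_bh^b\la G_b\ra_k(x),\qquad s<t\ \text{ in }\TT,
\end{equation}
and
\begin{equation}\label{eps}
\wh G_b=G_b+\sum_{j\in\cR}\cT_jG_{b-H_j},\qquad\ep_n=\max_{a\le b\le a+1/2}n^{-b}\nu_{\wh G_b}(n).
\end{equation}
Note that $n^{1/2-a}=O(\ep_n)$. Call $b$ \emph{leading} if it attains the maximum, and let $b_0$ be the smallest leading exponent. Let $\cU$ be the open set of points $z$ at which some coordinate $F$ of $\wh G_{b_0}(z)$ is not telescoping and has $\nu_F=\nu_{\wh G_{b_0}}$.

Write $\wh G_b=\sum_iW_{b,i}F_{b,i}$ with linearly independent $W_{b,i}$. Let $Z^{b,i}$ be the limit that Proposition \ref{sums} attaches to $(F_{b,i},\nu_{\wh G_b})$, and put
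\begin{equation}\label{X}
X_t=\sum_{b\text{ leading}}\ \sum_i\int_0^tJ_s^{-1}W_{b,i}(y_s)\,dZ^{b,i}_s .
\end{equation}

\begin{prop}\label{flowsum}
\begin{itemize}
\item[(i)] $\|A_{s,t}(x)\|_p+\|\nabla A_{s,t}(x)\|_p\le C\ep_n(t-s)^{1/2}$.
\item[(ii)] The finite-dimensional distributions of $\ep_n^{-1}A_{0,\eta(t)}(y_0)$ converge stably to those of $X$, and $\|X_t\|_p\le Ct^{1/2}$.
\item[(iii)] If $y_0\in\cU$, then $\|X_t\|_2>0$ for small $t>0$. The set $\cU$ is nonempty unless $G_a$ is telescoping and $\ep_n=n^{1/2-a}$.
\end{itemize}
\end{prop}
\begin{proof}
Since $H_i+H_j>1/2$ for all $i,j$, we have $G_b=\wh G_b-\sum_{j\in\cR}\cT_j\wh G_{b-H_j}$ for $b\le a+1/2$. Hence $\sum_bh^b\la G_b\ra_k$ differs from
\begin{equation}\label{comp}
\sum_{a\le b\le a+1/2}h^b\Big(\la\wh G_b\ra_k-\sum_{j\in\cR}h^{H_j}\la\cT_j\wh G_b\ra_k\Big)
\end{equation}
by finitely many terms $h^c\la G\ra_k$ with $c>a+1/2$. In $L_p$, each of them contributes at most $Cn^{1-c}(t-s)=o(\ep_n)(t-s)$ to $A_{s,t}$ and to $\nabla A_{s,t}$.

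By Lemma \ref{flow}, $J_t(x)^{-1}W(\phi_t(x))$ is a weight with derivatives $J_t(x)^{-1}[V_j,W](\phi_t(x))$, uniformly in $x$. The same holds for the gradients in $x$. So Proposition \ref{weighted} applies to each term of \eqref{comp} and gives (i) and (ii).

Let $\gamma$ be the index of $\nu_{\wh G_{b_0}}$. For leading $b$, the index of $\nu_{\wh G_b}$ is $\gamma+b-b_0$. Passing to the limit in \eqref{west}, we get
\[
\Big\|X_t-\sum_iW_{b_0,i}(y_0)Z^{b_0,i}_t\Big\|_2=o(t^\gamma),\qquad t\to0 .
\]
The sum over $i$ is the limit attached to $\wh G_{b_0}(y_0)$. If $y_0\in\cU$, its norm is a positive multiple of $t^\gamma$, by Proposition \ref{lower}.

Finally, if $\nu_{\wh G_{b_0}}\ne\sqrt n$, a coordinate attaining this scale is not telescoping, so $\cU\ne\emptyset$. Otherwise $\ep_n=n^{1/2-b_0}$, which forces $b_0=a$. As $\wh G_a=G_a$, the set $\cU$ is then empty only if $G_a$ is telescoping.
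\end{proof}

\subsection{Linearization of the error}
The one-step error $E_{s,t}=\phi_{s,t}-\psi_{s,t}$ of the scheme \eqref{scheme} has the coefficients
\begin{equation}\label{delta}
\delta_b=\sum_{\al:\,H_\al=b}(V_\al-U_\al)B^\al_{0,1}-D_b ,
\end{equation}
with $\delta_b=0$ for $b\le0$. Suppose that $a>1/2$ and that $\delta_b=0$ for $b<a$. The global error is governed by
\begin{equation}\label{Delta}
\Delta_b=\delta_b+\sum_{j\in\cR}\big(\cT_j\delta_{b-H_j}-B^j_1\,\partial V_j\,\delta_{b-H_j}\big),\qquad
\ep_n=\max_{a\le b\le a+1/2}n^{-b}\nu_{\Delta_b}(n).
\end{equation}

Fix $c\ge a+1/2$. With the matrices $Q_\al$ of Lemma \ref{flow}, put
\[
G_b=\delta_b+\sum_{\al\in\Gamma}B^\al_{0,1}Q_\al\,\delta_{b-H_\al}\quad(b\le c),\qquad G_b=0\quad(b>c).
\]
For $b\le a+1/2$, only the one-letter words $j\in\cR$ contribute, and $Q_j=-\partial V_j$. So $\wh G_b=\Delta_b$ for these $b$, and \eqref{eps} agrees with \eqref{Delta}. From now on $A$, $X$ and $\cU$ refer to this family. The last two do not depend on $c$.

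Write $\xi_n\prec r_n$ if $\|\xi_n\|_p\le C_{p,\theta}n^\theta r_n$ for all $p\ge1$ and $\theta>0$. The maximum of $O(n^2)$ variables, each with $L_p$-norm at most $C_pr_n$ for every $p$, is $\prec r_n$. By \eqref{f2} and scaling there is $c'>c$ such that
\begin{equation}\label{local}
\max_k\sup_{z}\sup_{t\in[t_k,t_{k+1}]}|E_{t_k,t}(z)|\prec h^a,\qquad
\max_k\sup_z\Big|E_{t_k,t_{k+1}}(z)-\sum_{b\le c}h^b(\delta_b(z))^n_k\Big|\prec h^{c'} .
\end{equation}

\begin{prop}\label{linear}
If $\ep_n\to0$, then for some $c'>c$,
\[
\sup_{t\le1}\big|y_t-y^n_t-J_tA_{0,\eta(t)}(y_0)\big|\prec\ep_n^2+h^{c'-1}+h^a .
\]
\end{prop}
\begin{proof}
Let $u_t=\phi_t^{-1}(y^n_t)$ for $t\in\TT$. Then
\begin{equation}\label{pull}
y^n_t=\phi_t(u_{t_k})-E_{t_k,t}(\phi_{t_k}(u_{t_k})),\qquad t\in[t_k,t_{k+1}].
\end{equation}
Take $t=t_{k+1}$, apply $\phi^{-1}_{t_{k+1}}$, and expand to first order using \eqref{f1}. Then expand $J_{t_{k+1}}(u_{t_k})^{-1}$ by \eqref{f3} and $E$ by \eqref{local}. After decreasing $c'$ if necessary, we find
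\begin{equation}\label{young}
u_{t_{k+1}}=u_{t_k}-A_{t_k,t_{k+1}}(u_{t_k})+r_k,\qquad \max_k|r_k|\prec h^{2a}+h^{c'} .
\end{equation}
In particular $n\max_k|r_k|\prec\ep_n^2+h^{c'-1}=O(\ep_n)$.

Let $\mathbb B$ be the closed unit ball around $y_0$. Take $\theta\in(0,1/2)$ so small that $n^{2\theta}\ep_n\to0$, and put
\[
\Lambda=\max_{s<t\text{ in }\TT}\frac{\|A_{s,t}\|_{C^{1-\theta}(\mathbb B)}}{(t-s)^{1/2+\theta}}+n\max_k|r_k| .
\]
For large $p$, the Sobolev space $W^{1,p}(\mathbb B)$ embeds in $C^{1-\theta}(\mathbb B)$. Since $t-s\ge h$, Proposition \ref{flowsum}(i) gives $\Lambda\prec n^\theta\ep_n$.

We claim that there is a constant $\Lambda_0\in(0,1/2]$ such that, on the event $\{\Lambda\le\Lambda_0\}$ and for all $s<t$ in $\TT$,
\begin{equation}\label{ind}
|u_t-u_s|\le2\Lambda(t-s)^{1/2+\theta}.
\end{equation}
Assume this for $t\le t_l$, so that $u_s\in\mathbb B$ for $s\le t_l$. For $s<t\le t_{l+1}$ put $\Xi_{s,t}=A_{s,t}(u_s)$. If $s<v<t\le t_{l+1}$, then
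\[
|\Xi_{s,t}-\Xi_{s,v}-\Xi_{v,t}|=|A_{v,t}(u_s)-A_{v,t}(u_v)|\le2\Lambda^{2-\theta}(t-s)^\mu,
\]
where $\mu=(\frac12+\theta)(2-\theta)>1$. By \eqref{sew} and \eqref{young},
\begin{equation}\label{rem}
\Big|u_t-u_s+A_{s,t}(u_s)-\sum_{s\le t_k<t}r_k\Big|\le 2C_\mu\Lambda^{2-\theta}(t-s)^\mu .
\end{equation}
If $2C_\mu\Lambda_0^{1-\theta}\le1$, this gives \eqref{ind} for $t\le t_{l+1}$. The claim follows by induction, and \eqref{rem} holds for all $s<t$ on the same event.

The event $\{\Lambda>\Lambda_0\}$ has probability $O(n^{-r})$ for every $r$. It is negligible, because \eqref{pull}, \eqref{local} and \eqref{f1} always give $\max_t|u_t-y_0|\prec n$, and because $\max_t|A_{0,t}(y_0)|\prec\ep_n$. As $\theta$ is arbitrarily small, \eqref{rem} yields
\[
\max_{t\in\TT}|u_t-y_0+A_{0,t}(y_0)|\prec\ep_n^2+h^{c'-1},\qquad\max_{t\in\TT}|u_t-y_0|\prec\ep_n .
\]
To conclude, subtract \eqref{pull} from $y_t=\phi_t(y_0)$ and expand $\phi_t$ to first order at $y_0$.
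\end{proof}

\section{The exact rate and the asymptotic error distribution}\label{s5}
We call the scheme \eqref{scheme} \emph{consistent} if $\EE\delta_b=0$ for all $b\le1$. This says that the mean one-step error is $o(h)$.

\begin{lemma}\label{cons}
For every scheme \eqref{scheme}, $\EE\Delta_b=\EE\delta_b$ when $b\le1$. If the scheme is consistent, there is $a>1/2$ such that $\delta_b=0$ for $b<a$, and $\ep_n\to0$ for every such $a$.
\end{lemma}
\begin{proof}
Only words of length at least two occur in \eqref{delta}. If $b\le1$, then $b-H_j<3/4$, so $\delta_{b-H_j}$ involves only constants and words made of two nonzero letters. It is therefore even in $B$. The sum over $j$ in \eqref{Delta} is then odd in $B$, and has mean zero.

For $b\le1/2$ the field $\delta_b$ is deterministic, so it vanishes for a consistent scheme. This gives $a$. It remains to show that $\lambda_q(\Delta_b)=0$ when $\gamma_q\ge b>1/2$. For $q=0$ this follows from the first claim. If $q_i\ge1$, then $H_i\ge\gamma_q\ge b$. Thus $i\notin\cR$, and no word with $|\al|\ge2$ and $H_\al\le b$ contains $i$. So $\Delta_b$ does not depend on $B^i$.
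\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $H_1,\dots,H_m\in(1/4,1)$ and let the scheme \eqref{scheme} be consistent. Take $a>1/2$ such that $\delta_b=0$ for $b<a$, and define $\ep_n$ by \eqref{Delta}.
\begin{itemize}
\item[(i)] For all $p\ge1$ and $y_0\in\RR^d$, $\ \big\|\sup_{t\le1}|y_t-y^n_t|\big\|_p\le C\ep_n$.
\item[(ii)] $\ep_n^{-1}(y-y^n)$ converges stably in $C([0,1];\RR^d)$ to $Y=JX$, with $X$ given by \eqref{X} for $\wh G_b=\Delta_b$. Moreover \eqref{new} holds.
\item[(iii)] The limit in \eqref{new} is positive for $y_0$ in the open set $\cU$. This set is nonempty unless $\delta_a$ is telescoping and $\ep_n=n^{1/2-a}$.
\item[(iv)] Suppose that $\delta_a\neq0$ is telescoping and $\ep_n=n^{1/2-a}$. Then (i) and (ii) also hold with the sequence $\bar\ep_n=O(\ep_n)$ of \eqref{epsbar} and a corresponding limit $J\bar X$. This limit is nonzero for all $y_0$ in a nonempty open set.
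\end{itemize}
\end{theorem}

Taking $a=\min\{b:\delta_b\ne0\}$, we obtain the exact rate from (iii) or (iv). If all the $\delta_b$ vanish, (i) shows that the error is $O(n^{-r})$ for every $r$.

\begin{proof}
Take $c=a+1/2$. Let $X^n$ be the piecewise linear interpolation of $\ep_n^{-1}A_{0,\cdot}(y_0)$. By Proposition \ref{flowsum}(i), $\|X^n_t-X^n_s\|_p\le C|t-s|^{1/2}$ for every $p$. By Kolmogorov's criterion, $X^n$ is tight and $\sup_t|X^n_t|$ is bounded in every $L_p$. Hence $X^n\to X$ stably in $C([0,1];\RR^d)$.

We also have $\sup_t|X^n_t-X^n_{\eta(t)}|\prec h^{1/2}$. By Lemma \ref{cons}, the bound in Proposition \ref{linear} is smaller than $\ep_n$ by a power of $n$. So $\ep_n^{-1}(y-y^n)-JX^n$ tends to zero in the uniform norm, in every $L_p$. This proves (i) and (ii). Since $J_t$ is invertible, (iii) follows from Proposition \ref{flowsum}(iii).

For (iv), write $\delta_a=\sum_{j:H_j<1/2}W_jB^j_1$ and pick $j$ with $W_j\ne0$. By Lemma \ref{words} there is a word with $|\al|\ge2$, $H_\al=a$ and $\Odd(\al)=\{j\}$. Besides one letter $j$, it contains a letter $0$ or at least two more letters. Hence $\rho_0:=a-H_j>1/2$, and $2a-1=\rho_0+(\rho_0+2H_j-1)>\rho_0$. Now take $c=2a$. The remainder in Proposition \ref{linear} is then $\prec h^{2a-1}+h^a$, so it is $o(h^{\rho_0})$ in every $L_p$.

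We remove the telescoping terms from $\sum_bh^b\la G_b\ra_k(y_0)$ one exponent at a time. If the first nonzero coefficient $G_b$ is telescoping, say $G_b=\sum_jW_jB^j_1$, subtract
\[
\sum_jh^{b-H_j}\int_{t_k}^{t_{k+1}}J_s^{-1}W_j(y_s)\,dB^j_s .
\]
By \eqref{f4}, what is left is a sum of the same form with exponents in $(b,2a]$, up to an error $\prec h^{2a}$. Each new exponent is an old one plus some $H_\al$, so the procedure stops after finitely many steps. Up to a uniform error $\prec h^{2a-1}$ we obtain
\[
A_{0,t}(y_0)=\sum_ih^{\rho_i}\int_0^tJ_s^{-1}W^i(y_s)\,dB^{j_i}_s+A'_{0,t}(y_0),\qquad t\in\TT .
\]
Here $W^i\neq0$, $H_{j_i}<1/2$, the pairs $(\rho_i,j_i)$ are distinct, and $\rho_*=\min_i\rho_i\le\rho_0$. The sum $A'$ has the form \eqref{A}. Either it is zero or its first nonzero coefficient is not telescoping. Let $\ep'_n$ and $X'$ be its rate and limit from Proposition \ref{flowsum}, both zero if $A'=0$. Put
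\begin{equation}\label{epsbar}
\bar\ep_n=\max(n^{-\rho_*},\ep'_n).
\end{equation}
The rough integrals do not depend on $n$, and their H\"older norms have all moments. So the proof of (i) and (ii) applies with $\bar\ep_n$.

If $n^{-\rho_*}=o(\ep_n')$, then $\bar X=X'$, and Proposition \ref{flowsum}(iii) applies. Otherwise $\bar X$ is the sum of the rough integrals with $\rho_i=\rho_*$ and, if $\ep_n'=n^{-\rho_*}$, of $X'$. By \eqref{f4} and Proposition \ref{flowsum}(ii),
\[
\Big\|\bar X_t-\sum_{i:\,\rho_i=\rho_*}W^i(y_0)B^{j_i}_t\Big\|_2\le Ct^{1/2}.
\]
The fBms in this sum are independent and have Hurst parameters below $1/2$. So $\|\bar X_t\|_2>0$ for small $t$ as soon as one of these $W^i(y_0)$ is nonzero. Comparison with (i) now gives $\bar\ep_n=O(\ep_n)$.
\end{proof}

\section{$L_p$-rates of incomplete and modified Taylor schemes}\label{s6}

\subsection{An explicit rate}
Let $\wt\Gamma$ be a finite set of words containing all letters, and let $N=\max_{\al\in\wt\Gamma}|\al|$. Let $\Gamma'$ be a finite set, possibly empty, disjoint from $\wt\Gamma$. Consider
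\begin{equation}\label{hln}
\psi_{s,t}(z)=z+\sum_{\al\in\wt\Gamma}V_\al(z)B^\al_{s,t}+\sum_{\al\in\Gamma'}V_\al(z)\,\EE B^\al_{s,t}.
\end{equation}
We assume that each $\al\in\Gamma'$ has a nonzero letter and satisfies $\Odd(\al)=\emptyset$, since other words give deterministic or centered integrals. We also assume that $(j,j)\in\wt\Gamma\cup\Gamma'$ for $j\in\cR$. This makes the scheme consistent, because these are the only words with $|\al|\ge2$, $H_\al\le1$ and $\Odd(\al)=\emptyset$.

For $\al\notin\wt\Gamma$ define $\omega_n(\al)$ as follows.
\begin{itemize}
\item If $\al\notin\Gamma'$, then $\omega_n(\al)=n^{\vartheta(\al)-H_\al}$, with $\vartheta$ from \eqref{theta}. Multiply by $\sqrt{\log(n+1)}$ if $|\Odd(\al)|\ge2$ and $\sum_{j\in\Odd(\al)}(1-H_j)=1/2$.
\item If $\al\in\Gamma'$, then $\omega_n(\al)=n^{\max(1/2,\,2\bar H_\al-1)-H_\al}$. Multiply by $\sqrt{\log(n+1)}$ if $\bar H_\al=3/4$.
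\end{itemize}

\begin{theorem}\label{explicit}
Let $\omega_n=\max_{\al\notin\wt\Gamma}\omega_n(\al)$. For all $H_j\in(1/4,1)$ and $p\ge1$, the scheme \eqref{hln} satisfies
\begin{equation}\label{upper}
\Big\|\sup_{t\le1}|y_t-y^n_t|\Big\|_p\le C\omega_n .
\end{equation}
If $H_*>1/2$, the following hold in addition.
\begin{itemize}
\item[(i)] If the vectors $V_\al(y_0)$, $|\al|\le N+1$, are linearly independent, then the left side of \eqref{upper}, divided by $\omega_n$, has a positive limit.
\item[(ii)] If the words of $\Gamma'$ have length at most $N+1$, then \eqref{upper} holds for $V_j\in C_b^{N+2}$.
\end{itemize}
\end{theorem}
\begin{proof}
Take $a=\min_{\al\notin\wt\Gamma}H_\al$, so that $1/2<a\le(N+1)H_*$. We have $n^{1/2-a}=O(\omega_n)$, and only words with $H_\al\le a+1/2$ can attain the maximum $\omega_n$. Let $F_\al=B^\al_{0,1}-\one_{\Gamma'}(\al)\EE B^\al_{0,1}$. Then $\delta_b=\sum V_\al F_\al$, summed over $\al\notin\wt\Gamma$ with $H_\al=b$.

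Consider the multi-degrees that Lemma \ref{words} allows for $F_\al$. If $\al\notin\Gamma'$, then $\gamma_q$ is largest at $q=\sum_{j\in\Odd(\al)}e_j$. If $\al\in\Gamma'$, it is largest at $q=2e_j$ with $H_j=\bar H_\al$. Therefore
\begin{equation}\label{each}
n^{-H_\al}\nu_{F_\al}(n)=O(\omega_n(\al)),\qquad\text{and}\quad n^{-H_\al}\nu_{F_\al}(n)=\omega_n(\al)\ \text{ if }H_*>1/2 .
\end{equation}

The other terms of $\Delta_b$ involve $T_jF_\al$ and $B^j_1F_\al$, with $j\in\cR$ and $b=H_\al+H_j$. Their multi-degrees satisfy $q_i\ge1$ for all $i$ in the symmetric difference of $\Odd(\al)$ and $\{j\}$. If $j\notin\Odd(\al)$, then $\nu_q=\sqrt n$. If $j\in\Odd(\al)$, then
\[
\gamma_q-H_j\le1-H_j-\sum_{i\in\Odd(\al)\setminus\{j\}}(1-H_i)\le\vartheta(\al).
\]
In both cases $n^{-b}\nu_q(n)=O(\omega_n(\al))$. So $\ep_n=O(\omega_n)$, and Theorem \ref{main} gives \eqref{upper}.

Let $H_*>1/2$. For $b\le a+1/2$ we have $G_b=\Delta_b=\delta_b$, and only words of length at most $N+1$ occur. Under the hypothesis of (i), $\lambda_q(\delta_b(y_0))\neq0$ as soon as one of the corresponding $\lambda_q(F_\al)$ is nonzero. Also $\delta_a(y_0)\ne0$, and $0$ is the only telescoping functional. By \eqref{each}, $\ep_n=\omega_n$ and $y_0\in\cU$. This proves (i).

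For (ii), choose $\beta$ so close to $H_*$ that $(N+2)\beta>a+1/2$. The proof of Theorem \ref{main}(i) then uses smoothness only through \eqref{f1}, \eqref{f2} with $M=N+1$, \eqref{f3} with $M=0$, and the weights built from $V_\al\in C_b^2$, $|\al|\le N+1$. By the last part of Lemma \ref{flow}, all of these are available for $V_j\in C_b^{N+2}$.
\end{proof}

\begin{remark}
The hypothesis of (i) can always be met. Take the system $dz^{\al j}=z^\al dB^j$, with $z^\emptyset=1$ and $|\al|\le N$, cut off outside a ball. Then the $V_\al(0)$ are the coordinate vectors.

Consequently, for $H_*>1/2$, an incomplete scheme has error $O(n^{-\rho})$ for every equation if and only if $\wt\Gamma$ contains all words $\al$ for which $n^\rho\omega_n(\al)$ is unbounded. These words form the smallest incomplete scheme with that rate.
\end{remark}

\begin{remark}
Let $m=2$, $H_1=H_2=H\in(1/2,3/4)$, $\Gamma'=\emptyset$, and let $\wt\Gamma$ consist of the letters, $(1,1)$ and $(2,2)$. Then \eqref{old} gives $n^{1-2H}$, whereas $\omega_n=n^{1/2-2H}$. So the optimality asserted in \cite[Remark 6.4]{HLN} does not hold in general.

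The rate stated without proof for modified schemes in \cite[Theorem 6.12]{HLN} must also be replaced by $\omega_n$. For one fBm with $H=0.7$ and the choice $\rho=4H-1$, that statement gives $n^{-2.3}$. However, the word $(0,0,0)$ is then neither kept nor corrected, and it contributes $n^{-2}$.
\end{remark}

\begin{example}
Let $H_j=H\in(1/4,1/2]$ for all $j\ge1$. The modified Euler scheme is
\[
\psi_{s,t}(z)=z+\sum_{j=0}^mV_j(z)B^j_{s,t}+\frac12\sum_{j=1}^mV_{jj}(z)(t-s)^{2H}.
\]
Take $a=2H$. The field $\delta_{2H}=\sum_{i,j\ge1}V_{ij}(B^{ij}_{0,1}-\EE B^{ij}_{0,1})$ lies in the second chaos. Since $4H>2H+1/2$, the other $\Delta_b$ with $b\le a+1/2$ are odd in $B$. So all the scales in \eqref{Delta} equal $\sqrt n$, and Theorem \ref{main} gives
\[
n^{2H-1/2}(y_t-y^n_t)\longrightarrow J_t\sum_{i,j=1}^m\int_0^tJ_s^{-1}V_{ij}(y_s)\,dZ^{ij}_s ,
\]
stably in $C([0,1];\RR^d)$ and with all moments. Here $Z$ is a Brownian motion independent of $B$, with $\EE Z^{ij}_1Z^{i'j'}_1=\sum_{k\in\mathbb Z}\mathrm{Cov}(B^{ij}_{0,1},B^{i'j'}_{k,k+1})$. The limit is nonzero whenever $\delta_{2H}(y_0)\ne0$.
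\end{example}

\begin{remark}
Proposition \ref{linear} uses the form of $\psi$ only through \eqref{local}. It therefore covers the Crank--Nicolson step $\psi=z+\frac12\sum_j(V_j(z)+V_j(\psi))B^j_{s,t}$, for any measurable choice of solution. Solutions exist by Brouwer's theorem. Repeated substitution expands each of them in powers of the increments, to any order and uniformly in $z$. For a common $H\in(1/4,1/2]$ one finds
\[
\delta_{2H}=\frac12\sum_{1\le i<j\le m}[V_i,V_j](B^{ij}_{0,1}-B^{ji}_{0,1}).
\]
As in the example, the maximal error on the grid has exact order $n^{1/2-2H}$ in $L_p$ when one of these brackets is nonzero at $y_0$.
\end{remark}

\subsection{The best deterministic correction}
Fix the fields $U_\al$. Let $\delta^0_b$ and $\Delta^0_b$ correspond to the choice $D_b=0$ for all $b$. Suppose that some $\delta^0_b$ is not deterministic, and let $a^*>1/2$ be the least such $b$. Put
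\[
\ep^*_n=\max_{a^*\le b\le a^*+1/2}n^{-b}\,\nu_{\Delta^0_b-\EE\Delta^0_b}(n).
\]
If $H_j\le1/2$ for all $j\ge1$, then $\ep_n^*=n^{1/2-a^*}$.

\begin{theorem}\label{best}
Choose $D_b=\EE\Delta^0_b$ for $b\le a^*+1/2$, and $D_b=0$ otherwise. The resulting scheme is consistent, and $\|\sup_t|y_t-y^n_t|\|_p\le C\ep_n^*$. If $\delta^0_{a^*}-\EE\delta^0_{a^*}$ is not telescoping, then no consistent choice of the $D_b$ has error $o(\ep^*_n)$ for all $y_0$.
\end{theorem}
\begin{proof}
For any choice of the $D_b$,
\[
\Delta_b=\Delta^0_b-D_b+\sum_{j\in\cR}B^j_1\,\partial V_j\,D_{b-H_j}.
\]
The last sum is centered and has scale $\sqrt n$. So $\nu_{\Delta_b}=\nu_{\Delta^0_b-\EE\Delta^0_b}$ if $D_b=\EE\Delta_b^0$, and $\nu_{\Delta_b}(n)=n$ otherwise.

The stated choice is consistent by the first claim of Lemma \ref{cons}. For $b<a^*$ we have $\EE\Delta^0_b=\delta^0_b$, and hence $\delta_b=0$. We may thus take $a=a^*$, and then $\ep_n=\ep_n^*$.

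For any consistent choice, let $a\le a^*$ be the least $b$ with $\delta_b\ne0$. Exponents $b>a+1/2$ contribute at most $n^{1-b}=o(\ep_n)$ to $\ep^*_n$. Therefore $\ep_n^*=O(\ep_n)$. The field $\delta_a$ is either deterministic and nonzero, or has centered part $\delta^0_{a^*}-\EE\delta^0_{a^*}$. It is not telescoping, so Theorem \ref{main}(iii) applies.
\end{proof}

For an incomplete scheme with $V_\al(y_0)$, $|\al|\le N+1$, linearly independent, the last hypothesis holds by Lemma \ref{words}. Suppose that $H_j\le1/2$ for all $j\ge1$ and that deterministic terms are allowed. Then the random multiple integrals needed for the rate $n^{-\rho}$, for every equation, are exactly those with $H_\al<\rho+1/2$.

\begin{example}
Take $V_0=0$, a common $H\in(1/4,1/2)$, and the complete Taylor scheme of even order $N$. With $a=(N+1)H$, the only other exponent that matters in \eqref{Delta} is $b=(N+2)H$. The rate is $n^{1-(N+2)H}$ if $\EE\Delta_b^0\neq0$. The single term $\EE\Delta_b^0\,(t-s)^b$ improves the error to $O(n^{1/2-(N+1)H})$. If $d=m=1$ and $V_1(z)=z$ near $y_0\ne0$, then
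\[
\EE\Delta^0_b(y_0)=y_0\Big(\frac1{(N+2)!}-\frac1{(N+1)!}\Big)\EE (B^1_1)^{N+2}.
\]
Adding the expectations of the omitted integrals cancels only the first term, and so does not improve the rate.
\end{example}

\begin{example}
Take $d=m=1$, $V_1=1$, $H\in(1/4,1/2)$ and the Euler scheme. Then $\delta_{1+H}=V_0'\int_0^1B^1_u\,du$ and $\delta_{1+2H}=\frac12V_0''\int_0^1(B^1_u)^2du$. Hence
\[
\EE\Delta_{1+2H}=\frac{V_0''}{2(2H+1)}-\frac{V_0''}2\int_0^1u^{2H}du=0 .
\]
The bound \eqref{upper} is $n^{-2H}$, but Theorem \ref{main} detects the cancellation and gives $n^{-1/2-H}$. This is the rate found by Liu \cite{Liu}.
\end{example}

\section{Appendix: estimates of the flow}
Let $p_0=1/\beta$. The multiple integrals of the piecewise linear interpolations of $B$ converge in every $L_p$. They define a geometric $\beta$-H\"older rough path $\mathbf B$, whose H\"older norm has all moments \cite{CQ}, \cite[Chapter 15]{FV}. Let $|\mathbf B|_{s,t}$ be its homogeneous $p_0$-variation on $[s,t]$. We use three known results.

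\begin{itemize}
\item[(R1)] If $M+1>p_0$, the error of the order-$M$ Taylor expansion of a solution on $[s,t]$ is at most $C(\|V\|_{C_b^M}|\mathbf B|_{s,t})^{M+1}$ \cite[Corollary 10.15]{FV}.
\item[(R2)] If $V\in C_b^{\lfloor p_0\rfloor+2}$, then $\phi_{s,t}$ is a $C^2$-diffeomorphism. The first two derivatives of $\phi_{s,t}$ and of its inverse are bounded in terms of $|\mathbf B|_{s,t}$ and the norm of $V$ \cite[Proposition 11.11]{FV}.
\item[(R3)] Consider a Gaussian $p_0$-rough path whose Cameron--Martin space embeds in the paths of finite $q_0$-variation, with $1/p_0+1/q_0>1$. Then $[0,1]$ splits into $\mathcal N$ intervals of $p_0$-variation at most a fixed constant, where $\mathbb P(\mathcal N>k)\le Ce^{-k^{2/q_0}/C}$ \cite[Theorem 6.3]{CLL}.
\end{itemize}

For the empty word put $B^\emptyset=1$, $Q_\emptyset=\mathrm{Id}$ and $W_\emptyset=W$. Define recursively $Q_{j\al}=\mathcal V_jQ_\al-\partial V_j\,Q_\al$ and $W_{j\al}=[V_j,W_\al]$. Write $f_t[W](x)=J_t(x)^{-1}W(\phi_t(x))$.

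\begin{lemma}\label{flow}
Let $M\ge0$ and $W\in C_b^\infty$. There is a random variable $K$ with all moments such that, for all $x\in\RR^d$ and $s<t$,
\begin{align}
|\nabla^i\phi_t(x)|+|\nabla^i\phi_t^{-1}(x)|&\le K,\qquad i=1,2,\label{f1}\\
\Big|\phi_{s,t}(x)-x-\sum_{1\le|\al|\le M}V_\al(x)B^\al_{s,t}\Big|&\le K(t-s)^{(M+1)\beta},\label{f2}\\
\Big|J_t(x)^{-1}-J_s(x)^{-1}\sum_{0\le|\al|\le M}Q_\al(\phi_s(x))B^\al_{s,t}\Big|&\le K(t-s)^{(M+1)\beta},\label{f3}\\
\Big|\int_s^tf_u[W](x)\,dB^j_u-\sum_{0\le|\al|<M}f_s[W_\al](x)B^{\al j}_{s,t}\Big|&\le K(t-s)^{(M+1)\beta}.\label{f4}
\end{align}
The processes $f[W](x)$ and $\nabla f[W](x)$ are weights, uniformly in $x$, with derivatives $f[[V_j,W]](x)$ and $\nabla f[[V_j,W]](x)$.

If $H_*>1/2$, then $V\in C_b^3$ and $W\in C_b^2$ suffice for \eqref{f1}, for \eqref{f3} with $M=0$, and for the statement on weights. In that case $V\in C_b^{\max(M,3)}$ suffices for \eqref{f2}.
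\end{lemma}
\begin{proof}
If $\beta<1/2$, the Cameron--Martin space of $(B^1,\dots,B^m)$ embeds in the paths of finite $q_0$-variation for $q_0=(\beta+1/2)^{-1}<2$ \cite{FV2}. Since $1/p_0+1/q_0=2\beta+1/2>1$, (R3) applies, and $\mathcal N$ has all exponential moments. Adding the time component keeps the variation on each interval bounded. If $\beta>1/2$, we can take $\mathcal N\le1+\|B\|_\beta^{1/\beta}$, and Fernique's theorem gives the same conclusion. Now compose the flows over these intervals. By (R2) and the chain rule, \eqref{f1} holds with $K=K_0:=C^{\mathcal N}$.

Estimate \eqref{f2} is (R1) when $M+1>p_0$. Smaller values of $M$ follow by dropping terms.

The process $\mathbf y_t=(\phi_t(x),J_t(x),J_t(x)^{-1},\nabla J_t(x))$, together with the integral in \eqref{f4}, solves a rough differential equation. Its vector fields are polynomial in the last three components of $\mathbf y$, with coefficients that are $C_b^\infty$ functions of the first. Those three components are bounded by $K_0$. Cut off the vector fields outside that region, so that their $C_b^M$-norms are bounded by a polynomial in $K_0$. Then (R1) gives the Taylor expansions of all components, with a constant that has all moments. The coefficients follow from $dJ^{-1}=-\sum_jJ^{-1}\partial V_j(\phi)\,dB^j$. This proves \eqref{f3} and \eqref{f4}.

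Both $f[W]$ and $\nabla f[W]$ are smooth functions of $\mathbf y$, with derivatives bounded by polynomials in $K_0$ on the same region. The first-order expansion of $\mathbf y$ and Taylor's formula give
\[
\Big|f_t[W]-f_s[W]-\sum_{j=0}^mf_s[[V_j,W]]B^j_{s,t}\Big|\le K(t-s)^{2\beta},
\]
and the same bound with $\nabla f$ in place of $f$. The terms with $j\notin\cR$ are $O((t-s)^{1/2+\kappa})$ in $L_p$. Applying the bound also to $[V_j,W]$ proves the statement on weights.

Finally let $H_*>1/2$, so that $p_0<2$ and $\cR=\emptyset$. Then (R2) needs only $V\in C_b^3$. The cut-off vector fields for $\mathbf y$ are in $C_b^1$, so (R1) with $M=1$ shows that $\mathbf y$ is $\beta$-H\"older, with a constant that has all moments. For $W\in C_b^2$, both $f[W]$ and $\nabla f[W]$ are Lipschitz functions of $\mathbf y$ on the region, with constants polynomial in $K_0$. Taking $\kappa\le\beta-1/2$ completes the proof.
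\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} S. Aida and N. Naganuma, An interpolation of discrete rough differential equations and its applications to analysis of error distributions, arXiv:2302.03912.
\bibitem{BC} F. Baudoin and L. Coutin, Operators associated with a stochastic differential equation driven by fractional Brownian motions, \emph{Stochastic Process. Appl.} 117 (2007).
\bibitem{BFRS} C. Bayer, P. Friz, S. Riedel and J. Schoenmakers, From rough path estimates to multilevel Monte Carlo, \emph{SIAM J. Numer. Anal.} 54 (2016).
\bibitem{BM} P. Breuer and P. Major, Central limit theorems for non-linear functionals of Gaussian fields, \emph{J. Multivariate Anal.} 13 (1983).
\bibitem{CLL} T. Cass, C. Litterer and T. Lyons, Integrability and tail estimates for Gaussian rough differential equations, \emph{Ann. Probab.} 41 (2013).
\bibitem{CG} R. Catellier and M. Gubinelli, Averaging along irregular curves and regularisation of ODEs, \emph{Stochastic Process. Appl.} 126 (2016).
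\bibitem{CQ} L. Coutin and Z. Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002).
\bibitem{DNT} A. Deya, A. Neuenkirch and S. Tindel, A Milstein-type scheme without L\'evy area terms for SDEs driven by fractional Brownian motion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48 (2012).
\bibitem{DM} R. L. Dobrushin and P. Major, Non-central limit theorems for non-linear functionals of Gaussian fields, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979).
\bibitem{FV2} P. Friz and N. Victoir, A variation embedding theorem and applications, \emph{J. Funct. Anal.} 239 (2006).
\bibitem{FV} P. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.
\bibitem{GN} M. Gradinaru and I. Nourdin, Milstein's type schemes for fractional SDEs, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009).
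\bibitem{HLN} Y. Hu, Y. Liu and D. Nualart, Taylor schemes for rough differential equations and fractional diffusions, arXiv:1510.08732.
\bibitem{HLN2} Y. Hu, Y. Liu and D. Nualart, Rate of convergence and asymptotic error distribution of Euler approximation schemes for fractional diffusions, \emph{Ann. Appl. Probab.} 26 (2016).
\bibitem{Hua} C. Huang, Optimal convergence rate of modified Milstein scheme for SDEs with rough fractional diffusions, arXiv:2103.11544.
\bibitem{Liu} Y. Liu, Limit theorems for compensated weighted sums and application to numerical approximations, arXiv:2401.16338.
\bibitem{LT} Y. Liu and S. Tindel, First-order Euler scheme for SDEs driven by fractional Brownian motions: the rough case, \emph{Ann. Appl. Probab.} 29 (2019).
\bibitem{LT2} Y. Liu and S. Tindel, Discrete rough paths and limit theorems, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020).
\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.
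\bibitem{SLWW} K. Song, C. Ling, H. Wang and S. Wang, Singular drifts and multiplicative fractional noise: Euler and Milstein schemes, arXiv:2612.21290.
\bibitem{U} K. Ueda, Error distribution for one-dimensional stochastic differential equation driven by fractional Brownian motion, arXiv:2309.13897.
\end{thebibliography}
\end{document}
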